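\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Law}{Law}

\title{The exact mean-field error of stochastic neuronal networks\\ with arbitrary heterogeneous delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a neuronal network each pair of cells has its own transmission delay. Touboul showed that a multi-population network with stochastic synapses is within $O(N^{-1/2})$ of a delayed McKean-Vlasov equation, on average over delays that are pairwise independent in each row. We drop every probabilistic assumption on the delays and find the order of the error for every array. In the worst case over Lipschitz models with possibly degenerate noise, it is $N^{-1/2}$ plus the distance between the delay histograms and the limit delay law, measured in the sum of the Wasserstein and $H^{-3/2}$ metrics. This holds when the limit law is a sum of finitely many atoms and a part of finite logarithmic energy. Without synaptic noise the Wasserstein term alone is exact, for every limit law. We also give the optimal Wasserstein modulus for coefficients that are only measurable in time, a necessary and sufficient condition for convergence, and a proof of almost sure convergence for random delays.
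\end{abstract}

\section*{Introduction}
The time that a signal needs to pass from one neuron to another depends on the pair of cells. In a mean-field description, the $N^2$ delays of a network are replaced by one distribution for each pair of populations. This step is usually justified by drawing the delays of each neuron independently. A given piece of tissue, however, carries one array of delays, shaped by its geometry and its fibre tracts. One would like to read from that array how accurate the mean-field equation is.

The closest earlier result is due to Touboul~\cite[Theorem 2]{T12}. Using the coupling method~\cite{Sz}, he bounded the mean square distance between a neuron and its limit by $C/N_*$, where $N_*$ is the size of the smallest population. The interactions there are bounded and Lipschitz, the delays in each row are pairwise independent, and the bound is averaged over the delays. Random weights and spatial structure were added in~\cite{QT,T14}, with averaged results and quenched results along subsequences. Mehri, Scheutzow, Stannat and Zangeneh~\cite{MSSZ} proved convergence for monotone coefficients and jump noise, with the delayed interactions controlled by one fixed measure on the past. Avitabile and MacLaurin~\cite{AM} model transmission by additional processes on the edges. For heterogeneous \emph{weights} without delays, there are estimates for a fixed matrix~\cite{Lu,JPS,LYZ}. Stability in the delay measure was recently studied for deterministic evolution equations~\cite{Is,Sh}. We know of no sharp estimate for a stochastic network with a fixed array of delays.

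The question addressed here is which distance between delay distributions governs the error. The answer cannot be read from the trajectories, since shifting a diffusion in time by $h$ moves it by about $\sqrt h$. It depends on the time regularity of the \emph{law} of the limit. For twice differentiable interactions this regularity follows from It\^o's formula. In the setting of~\cite{T12} the interactions are only Lipschitz, and the noise may be degenerate, so neither It\^o's formula nor heat kernel bounds apply.

Let $\hat\eta_{i\gamma}$ be the histogram of the delays from population $\gamma$ to neuron $i$, let $p(i)$ be the population of $i$, and let $\eta_{\alpha\gamma}$ be the delay laws of the limit equation. Our main result (Theorems~\ref{thm:upper} and~\ref{thm:lower}) is that, for every array of delays,
\[
\sup_{\text{models}}\ \max_i\Big(\Exp\sup_{t\le T}|X^{i,N}_t-\bar X^i_t|^2\Big)^{1/2}
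\asymp \frac1{\sqrt{N_*}}+\max_{i,\gamma}\Big(\W(\hat\eta_{i\gamma},\eta_{p(i)\gamma})+\|\hat\eta_{i\gamma}-\eta_{p(i)\gamma}\|_{H^{-3/2}}\Big).
\]
Here $\W$ is the $1$-Wasserstein distance, and the constants depend neither on $N$ nor on the array. The Sobolev term is caused by synaptic noise and disappears with it. The proof rests on the fact that the law of the limit is a Lipschitz function of time, up to finitely many explicit Gaussian terms. For this we need the data to be Lipschitz in time, and a mild condition on $\eta_{\alpha\gamma}$.

For arbitrary $\eta_{\alpha\gamma}$ and coefficients measurable in time, we prove the upper bound with $\W\sqrt{\log(1/\W)}$, which is the optimal modulus. Under assumptions weaker than those of~\cite{T12}, we characterize the arrays for which convergence holds (Theorem~\ref{thm:iff}). We also recover the bound of~\cite{T12} and prove almost sure convergence along the whole sequence (Theorem~\ref{thm:random}). The last section but one treats examples. One of them shows that the averaged convergence stated in~\cite[Theorem 3]{T12} fails in general.

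\section{Setting of the problem}\label{sec:setting}
The network has $P$ populations of sizes $N_1,\dots,N_P$, and $N_*=\min_\gamma N_\gamma$. We fix a horizon $T$ and a \emph{deterministic} array $\tau_{ij}\in[0,\tau]$. The state $X^i=X^{i,N}\in\R^d$ of a neuron with $p(i)=\alpha$ solves
\begin{multline}\label{eq:net}
dX^i_t=f_\alpha(t,X^i_t)\,dt+g_\alpha(t,X^i_t)\,dW^i_t\\
+\sum_{\gamma=1}^P\frac1{N_\gamma}\sum_{p(j)=\gamma}\Big(b_{\alpha\gamma}(X^i_t,X^j_{t-\tau_{ij}})\,dt+\beta_{\alpha\gamma}(X^i_t,X^j_{t-\tau_{ij}})\,dB^{i\gamma}_t\Big),
\end{multline}
with $X^i=\zeta^i$ on $[-\tau,0]$. The $W^i$ and $B^{i\gamma}$ are independent finite-dimensional Brownian motions.

Given probability measures $\eta_{\alpha\gamma}$ on $[0,\tau]$, the limit process $\bar X^i$ has the same history and the same noise as $X^i$. It solves
\begin{multline}\label{eq:mfe}
d\bar X^i_t=f_\alpha(t,\bar X^i_t)\,dt+g_\alpha(t,\bar X^i_t)\,dW^i_t\\
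+\sum_{\gamma=1}^P\Big(\int\bar b_{\alpha\gamma}(\bar X^i_t,t-u)\,\eta_{\alpha\gamma}(du)\,dt+\int\bar\beta_{\alpha\gamma}(\bar X^i_t,t-u)\,\eta_{\alpha\gamma}(du)\,dB^{i\gamma}_t\Big).
\end{multline}
Here $\bar\Theta_{\alpha\gamma}(x,t)=\int\Theta_{\alpha\gamma}(x,y)\,m^\gamma_t(dy)$ for $\Theta\in\{b,\beta\}$, and $m^\gamma_t$ is the law of $\bar X^j_t$ when $p(j)=\gamma$. We write $\|\cdot\|$ for the $L^2$ norm of a random variable, and we study
\[
\err_i=\Big\|\sup_{t\le T}|X^i_t-\bar X^i_t|\Big\|.
\]

The following two assumptions are always in force.
\begin{itemize}
\item[(H1)] The functions $f_\alpha,g_\alpha$ are measurable and $K$-Lipschitz in $x$. The functions $b_{\alpha\gamma},\beta_{\alpha\gamma}$ are $K$-Lipschitz in each variable. All four are bounded by $K$ at the origin of their space variables.
\item[(H2)] The histories $\zeta^i$ are continuous, mutually independent and independent of the noise. Their law depends only on $p(i)$, and $\|\sup_t|\zeta^i_t|\|\le K$.
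\end{itemize}
They follow from the assumptions of~\cite{T12}, and they allow unbounded interactions. Under them the $\bar X^i$ are independent. For explicit rates we use some of the following.
\begin{itemize}
\item[(H3)] $\W(\Law\zeta^i_s,\Law\zeta^i_t)\le K|t-s|$ on $[-\tau,0]$.
\item[(H4)] $|f_\alpha(t,x)-f_\alpha(s,x)|+|g_\alpha(t,x)-g_\alpha(s,x)|\le K(1+|x|)|t-s|$.
\item[(H5)] If $\beta_{\alpha\gamma}\not\equiv0$, then $\eta_{\alpha\gamma}$ is \emph{tame}: it is the sum of finitely many atoms and a positive measure $\eta^c$, possibly zero, with $\iint\log(e+|u-u'|^{-1})\,\eta^c(du)\eta^c(du')<\infty$.
\end{itemize}
Constant and stationary histories satisfy (H3). Finitely supported laws, laws with a density in $L^q$ for some $q>1$, and finite mixtures of these are tame. None of the assumptions concerns the array $(\tau_{ij})$.

Let $\nu$ be a difference of two probability measures on $[0,\tau]$, and let $G(u)=\nu((-\infty,u])$. We set
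\[
w(\nu)=\|G\|_{L^1},\qquad D(\nu)=\|G\|_{L^1}+\|G\|_{H^{-1/2}},\qquad \|G\|^2_{H^{-1/2}}=\int\frac{|\hat G(\xi)|^2}{\sqrt{1+\xi^2}}\,d\xi .
\]
Thus $w(\nu)$ is the Wasserstein distance between the two measures. Since $\hat\nu=\mathrm i\xi\hat G$, we have $D(\nu)\asymp w(\nu)+\|\nu\|_{H^{-3/2}}$. Since $|\hat G(\xi)|\le\min(w,2/|\xi|)$, we also have
\begin{equation}\label{eq:compare}
w\le D\le C\min\big(\|G\|_{L^2},\,\omega(w)\big),\qquad \omega(w):=w\sqrt{\log(e+1/w)} .
\end{equation}
We shall use the following identity, valid for absolutely continuous $F$:
\begin{equation}\label{eq:ibp}
\int F(s-u)\,\nu(du)=(F'*G)(s).
\end{equation}
The discrepancies of the array are
\[
\nu_{i\gamma}=\frac1{N_\gamma}\sum_{p(j)=\gamma}\delta_{\tau_{ij}}-\eta_{p(i)\gamma},\qquad w_i=\sum_\gamma w(\nu_{i\gamma}),\qquad D_i=\sum_\gamma D(\nu_{i\gamma}).
\]
For numbers $z_j$ attached to the neurons, let $\av z=P^{-1}\sum_\gamma N_\gamma^{-1}\sum_{p(j)=\gamma}z_j$. Constants $C,c>0$ may depend on $K,T,\tau,P$ and the dimensions. When (H5) is used they may also depend on the laws $\eta_{\alpha\gamma}$. They never depend on the population sizes or on the array.

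\section{Time regularity of the delayed McKean-Vlasov equations}\label{sec:reg}
Equation~\eqref{eq:net} is a Lipschitz delay equation and has a unique square integrable solution. Equation~\eqref{eq:mfe} is solved by iteration, as in~\cite[Theorem 1]{T12}, and we need the following form of that construction.

Gather $W^i,B^{i1},\dots,B^{iP}$ into one Brownian motion $W$ in $\R^n$. Then~\eqref{eq:mfe} reads
\[
dX=A_\alpha[m](t,X)\,dt+\Sigma_\alpha[m](t,X)\,dW .
\]
Let $m^0$ be the laws of the histories, continued as constants for $t\ge0$. Let $m^{l+1}$ be the laws of the solutions with coefficients $A_\alpha[m^l],\Sigma_\alpha[m^l]$ and the given histories. By (H1), the maximal second moments up to time $t$ satisfy $M_{l+1}(t)\le C(1+\int_0^tM_l)$. The mean square uniform distances between consecutive iterates satisfy $d_{l+1}(t)\le C\int_0^td_l$. So the second moments are bounded uniformly in $l$, and the iterates converge to the unique solution.

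In Lemmas~\ref{lem:gauss} and~\ref{lem:entropy}, $X$ solves an ordinary equation
\begin{equation}\label{eq:sde}
dX_t=A(t,X_t)\,dt+\Sigma(t,X_t)\,dW_t,\qquad \|X_0\|\le K,
\end{equation}
on an interval of length at most $T$. The coefficients are measurable, $K$-Lipschitz in $x$ and bounded by $K$ at $x=0$. We denote the columns of $\Sigma$ by $\Sigma_k$. No ellipticity is assumed.

The first lemma says that the singularity of the law at the initial time is that of a Gaussian. Rescaling time to estimate time derivatives is a classical device in stochastic control~\cite{Kr}, and space-time Wasserstein bounds under curvature conditions are found in~\cite{Ku}. We combine the rescaling with a Gaussian integration by parts in order to identify the singular term.

\begin{lemma}\label{lem:gauss}
Suppose that there are $\lambda_1,\lambda_2\ge0$, with $\lambda_1\in L^1$ and $s\lambda_2(s)\in L^2$, such that for $s<t$
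\[
\frac{|A(t,x)-A(s,x)|}{1+|x|}\le\int_s^t\lambda_1,\qquad
\frac{|\Sigma(t,x)-\Sigma(s,x)|}{1+|x|}\le\min\Big(\int_s^t\lambda_2,\ K\sqrt{t-s}\Big).
\]
Let $\phi$ be $1$-Lipschitz and $R(t)=\Exp\phi(X_t)-\Exp\phi\big(X_0+\Sigma(0,X_0)W_t\big)$. Then
\[
|R(t)-R(s)|\le C\int_s^t\Lambda,\qquad
\Lambda(t)=1+\int_0^t\lambda_1+\frac1t\Big(\int_0^ts^2\lambda_2(s)^2ds\Big)^{1/2},
\]
where $C$ does not depend on $\lambda_1,\lambda_2$.
\end{lemma}

\begin{proof}
Mollification in $x$ preserves the assumptions up to a constant factor, and the conclusion passes to the limit. We may therefore assume that $A,\Sigma,\phi$ have bounded space derivatives of every positive order. Conditioning on $X_0$, we take $X_0=x$. Below, $O(\cdot)$ hides a factor $C(1+|x|)$. By It\^o's formula $F(t)=\Exp\phi(X_t)$ is $C^1$. Fix $t>0$.

\emph{Rescaling.} For $\rho\in[\frac12,1]$, let $Z^\rho$ and $X^\rho$ start from $x$ and solve
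\begin{align*}
dZ^\rho_s&=\rho A(\rho s,Z^\rho_s)\,ds+\sqrt\rho\,\Sigma(\rho s,Z^\rho_s)\,dW_s,\\
dX^\rho_s&=A(s,X^\rho_s)\,ds+\sqrt\rho\,\Sigma(s,X^\rho_s)\,dW_s .
\end{align*}
Brownian scaling gives $F(\rho t)=\Exp\phi(Z^\rho_t)$. By Gronwall's lemma,
\[
\|Z^\rho_t-X^\rho_t\|=O\bigg((1-\rho)t+\int_0^t\!\!\int_{\rho s}^s\lambda_1\,ds+\Big(\int_0^t\Big(\int_{\rho s}^s\lambda_2\Big)^2ds\Big)^{1/2}\bigg).
\]
Write $\int_{\rho s}^s\lambda=\int_\rho^1s\lambda(\theta s)\,d\theta$ and use Minkowski's inequality. The right side is then $O((1-\rho)\,t\Lambda(t))$.

The process $X^\rho$ is differentiable in $\rho$ in $L^2$ (see~\cite[Chapter 2]{Kr}). Its derivative at $\rho=1$ is $Y/2$, where
\[
dY_s=\nabla A\,Y_s\,ds+\sum_l\nabla\Sigma_l\,Y_s\,dW^l_s+\Sigma\,dW_s,\qquad Y_0=0,
\]
with coefficients evaluated at $(s,X_s)$. Taking left derivatives at $\rho=1$, we obtain
\begin{equation}\label{eq:scal}
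2tF'(t)=\Exp[\nabla\phi(X_t)\cdot Y_t]+O(t\Lambda(t)).
\end{equation}

\emph{Integration by parts.} Let $X^{\epsilon,k}$ solve~\eqref{eq:sde} with drift $A+\epsilon\Sigma_k$. The Cameron-Martin formula gives
\[
\Exp[\phi(X^{\epsilon,k}_t)W^k_t]=\Exp\big[\phi(X_t)(W^k_t-\epsilon t)\,e^{\epsilon W^k_t-\epsilon^2t/2}\big].
\]
Differentiating at $\epsilon=0$ and summing over $k$, we get
\begin{equation}\label{eq:cm}
\Exp\Big[\nabla\phi(X_t)\cdot\sum_kU^k_tW^k_t\Big]=\Exp\big[\phi(X_t)(|W_t|^2-nt)\big],
\end{equation}
where $dU^k_s=\nabla A\,U^k_s\,ds+\sum_l\nabla\Sigma_l\,U^k_s\,dW^l_s+\Sigma_k\,ds$ and $U^k_0=0$.

\emph{Comparison.} Put $\sigma=\Sigma(0,x)$. We have $\|\Sigma(s,X_s)-\sigma\|=O(\sqrt s)$, $\|Y_s\|=O(\sqrt s)$ and $\|U^k_s\|=O(s)$. Inserting these bounds in the equations for $X$, $Y$ and $U^k$ yields
\[
\|X_t-x-\sigma W_t\|=O(t),\qquad \|Y_t-\sigma W_t\|=O(t),\qquad \|U^k_t-t\sigma_k\|=O(t^{3/2}).
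\]
Hence $\Exp|Y_t-t^{-1}\sum_kU^k_tW^k_t|=O(t)$. By~\eqref{eq:scal} and~\eqref{eq:cm},
\begin{align*}
2tF'(t)&=\Exp\big[\phi(X_t)(|W_t|^2/t-n)\big]+O(t\Lambda(t))\\
&=\Exp\big[\phi(x+\sigma W_t)(|W_t|^2/t-n)\big]+O(t\Lambda(t)).
\end{align*}
Differentiating the Gaussian density shows that the last expectation is $2t\frac d{dt}\Exp\phi(x+\sigma W_t)$. Thus $R'(t)=O(\Lambda(t))$, and it remains to integrate in $t$ and $x$.
\end{proof}

In~\eqref{eq:mfe} the initial singularity enters the coefficients again after each atom of the delay laws. Assume (H5). Let $S$ be the set of points of $[0,T)$ that are finite sums of atoms of the laws $\eta_{\alpha\gamma}$ with $\beta_{\alpha\gamma}\not\equiv0$. Repetitions and the empty sum are allowed. The set $S$ is finite. Define
\[
V(t)=1+\sum_{a\in S}\frac{\one_{t>a}}{\sqrt{t-a}},\qquad H_\psi(t)=\Exp\psi(W_{t_+}),
\]
where $t_+=\max(t,0)$ and $\psi:\R^n\to\R$ is Lipschitz. By scaling, $|H_\psi'(t)|\le C\,\mathrm{Lip}(\psi)\,t^{-1/2}$ for $t>0$.

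\begin{proposition}\label{pro:structure}
Assume (H1)--(H5). For each $\gamma$ and each $1$-Lipschitz $\phi$, there are $C$-Lipschitz functions $\phi_a:\R^n\to\R$, $a\in S$, such that
\[
t\longmapsto\int\phi\,dm^\gamma_t-\sum_{a\in S}H_{\phi_a}(t-a)
\]
is $C$-Lipschitz on $[-\tau,T]$. In particular $\W(m^\gamma_s,m^\gamma_t)\le C\int_s^tV$.
\end{proposition}

\begin{proof}
We first find $\kappa\ge1$ and $M\ge\max(K,1)$ such that all iterates satisfy
\begin{equation}\label{eq:ind}
\W(m^{l,\gamma}_s,m^{l,\gamma}_t)\le M\int_s^te^{\kappa r_+}V(r)\,dr,\qquad -\tau\le s\le t\le T .
\end{equation}
Until $M$ and $\kappa$ are chosen, constants are independent of $M,\kappa$ and $l$. By (H3), the bound holds for $l=0$, and it holds on $[-\tau,0]$ for every $l$. The moment bounds and (H3) give $\W(m^{l,\gamma}_s,m^{l,\gamma}_t)\le C\sqrt{t-s}$. With (H4), this gives the H\"older condition of Lemma~\ref{lem:gauss} for $\Sigma_\alpha[m^l]$.

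Assume~\eqref{eq:ind} for some $l$. An interaction term with delay law $\eta$ then has time increments at most $KM\int_s^te^{\kappa r}(V*\eta)(r)\,dr$. We always have $V*\eta\in L^1(0,T)$. If $u$ is one of the atoms defining $S$, then $V(t-u)\le V(t)$ on $[0,T]$. The part $\eta^c$ of a tame law satisfies $V*\eta^c\in L^2(0,T)$, because
\[
\int_0^T\frac{dr}{\sqrt{r(r+h)}}\le C\log(e+1/h).
\]
So there are $h_1\in L^1(0,T)$ and $h_2\in L^2(0,T)$, independent of $M,\kappa,l$, such that the increments of $A_\alpha[m^l]$ and $\Sigma_\alpha[m^l]$ are controlled by
\[
\lambda_1(t)=CMe^{\kappa t}h_1(t),\qquad \lambda_2(t)=CMe^{\kappa t}\big(V(t)+h_2(t)\big).
\]

Let $a<a'$ be consecutive points of $S\cup\{T\}$. On $(a,a')$ we have $V(s)\le C(s-a)^{-1/2}$, and hence
\[
\frac1{t-a}\Big(\int_a^t(s-a)^2e^{2\kappa s}V(s)^2ds\Big)^{1/2}\le Ce^{\kappa t}\min\Big(1,\frac1{\sqrt{\kappa(t-a)}}\Big).
\]
By absolute continuity of the integral,
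\[
\epsilon(\kappa):=\sup_{t\le T}\bigg[\int_0^te^{\kappa(s-t)}h_1\,ds+\Big(\int_0^te^{2\kappa(s-t)}h_2^2\,ds\Big)^{1/2}\bigg]\longrightarrow0\qquad(\kappa\to\infty).
\]
Let $X$ be the process with laws $m^{l+1,\alpha}$. Put $F(t)=\Exp\phi(X_t)$ and $\phi_a(z)=\Exp\phi(X_a+\Sigma_\alpha[m^l](a,X_a)z)$. The function $\phi_a$ is $C$-Lipschitz. Lemma~\ref{lem:gauss}, with time origin $a$, gives almost everywhere on $(a,a')$
\begin{equation}\label{eq:rem}
|F'(t)-H'_{\phi_a}(t-a)|\le C+CMe^{\kappa t}\Big[\epsilon(\kappa)+\min\Big(1,\frac1{\sqrt{\kappa(t-a)}}\Big)\Big].
\end{equation}
Therefore
\[
|F'(t)|\le\big[C_0+C_0M(\epsilon(\kappa)+\kappa^{-1/2})\big]e^{\kappa t}V(t)
\]
for some constant $C_0$. Choose $\kappa$ with $C_0(\epsilon(\kappa)+\kappa^{-1/2})\le\frac12$, and take $M\ge2C_0$. Kantorovich duality gives~\eqref{eq:ind} for $l+1$.

The bound~\eqref{eq:ind} passes to the limit $m$. The same argument then gives~\eqref{eq:rem} for $\bar X$ itself, and its right side is bounded. On $(a,a')$, the terms $H_{\phi_{a''}}(t-a'')$ with $a''\in S\setminus\{a\}$ have bounded derivatives. On $[-\tau,0]$ all the Gaussian terms are constant and (H3) applies. This proves the proposition.
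\end{proof}

We next estimate the effect of a discrepancy on the Gaussian terms. The test function depends on the postsynaptic state, so the supremum over test functions must be taken inside the time integral. Plancherel's identity alone does not control this supremum, and we use the $L^1$ norm of $G$ for the remainder. For $G\ge0$ the estimate is a relative of Wolff's inequality~\cite{HW}.

\begin{lemma}\label{lem:harm}
Let $\Psi(s)=\sup|(H'_\psi*G)(s)|$, where the supremum is over $1$-Lipschitz $\psi$. Then $\|\Psi\|_{L^2(0,T)}\le CD(\nu)$.
\end{lemma}

\begin{proof}
For a function $q$ on $\R$ write $q_h(t)=h^{-1}q(t/h)$, and denote the $L^2(\R)$ inner product by $(\cdot,\cdot)$. Let $k(t)=t^{-1-n/2}e^{-1/(2t)}\one_{t>0}$. In polar coordinates, for $t>0$,
\[
H'_\psi(t)=\frac1{2t}\Exp[\nabla\psi(W_t)\cdot W_t]=\int_0^\infty a_\psi(r)\,k_{r^2}(t)\,dr .
\]
Here $a_\psi(r)$ is a constant multiple of the spherical mean of $\partial_r\psi$, so $|a_\psi|\le C$. Moreover $\int_1^\infty k_{r^2}(t)\,dr\le\int_0^\infty z^{n+1}e^{-z^2/2}dz$. Hence
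\[
\Psi\le C\|G\|_{L^1}+C\Phi,\qquad \Phi=\int_0^1|k_h*G|\,\frac{dh}{\sqrt h}.
\]

Put $\rho(t)=e^{-t}\one_{t>0}$, $U_h=\rho_h*G$ and $Q(t)=(1+|t|)^{-3/2}$. We have $k=(k+k')*\rho$ and $|k+k'|\le CQ$, so $|k_h*G|\le C\,Q_h*|U_h|$. For $h<h'$, Fourier transforms show that
\[
U_{h'}=\pi*U_h,\qquad \pi=\tfrac h{h'}\delta_0+\big(1-\tfrac h{h'}\big)\rho_{h'} .
\]
The measure $\pi$ is a probability. So $\pi*|U_h|=|U_{h'}|+\chi$, where $\chi\ge0$ and
\[
\|\chi\|_{L^1}=L(h)-L(h'),\qquad L(h):=\|U_h\|_{L^1}\le\|G\|_{L^1}.
\]
We also have $Q_h*Q_{h'}\le CQ_{h'}\le CQ_{h'}*\pi$. The first inequality follows by splitting the convolution at a point $t$ into $|y|\le|t|/2$ and $|y|>|t|/2$. The second follows from $\pi([0,h'])\ge1-e^{-1}$. Since $Q$ is even,
\begin{align*}
\big(|k_h*G|,|k_{h'}*G|\big)&\le C\big(Q_{h'}*\pi*|U_h|,\,|U_{h'}|\big)\\
&\le C\|U_{h'}\|_{L^2}^2+C\|G\|_{L^1}\frac{L(h)-L(h')}{h'} .
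\end{align*}
Expand $\|\Phi\|^2_{L^2}$ and substitute $h=\theta h'$:
\[
\|\Phi\|_{L^2}^2\le C\int_0^1\frac{d\theta}{\sqrt\theta}\int_0^1\Big(\|U_{h'}\|^2_{L^2}+\|G\|_{L^1}\frac{L(\theta h')-L(h')}{h'}\Big)dh' .
\]
Plancherel's identity gives
\[
\int_0^1\|U_h\|^2_{L^2}\,dh=\frac1{2\pi}\int|\hat G(\xi)|^2\,\frac{\arctan|\xi|}{|\xi|}\,d\xi\le C\|G\|^2_{H^{-1/2}} .
\]
The other term telescopes. For every $\epsilon\in(0,1)$,
\[
\int_\epsilon^1\frac{L(\theta h)-L(h)}h\,dh\le\int_{\theta\epsilon}^\epsilon\frac{L(h)}h\,dh\le\|G\|_{L^1}\log\frac1\theta .
\]
Since $\theta^{-1/2}\log(1/\theta)$ is integrable on $(0,1)$, the lemma follows.
\end{proof}

When the coefficients are only measurable in time, rescaling is not available. We use the dissipation of entropy instead. The cancellation of second derivatives of $\Sigma$ in the proof below is familiar from the theory of Fokker-Planck equations with irregular coefficients; see Le Bris and Lions~\cite{LL}.

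\begin{lemma}\label{lem:entropy}
Let $\mu_t$ be the law of the solution of~\eqref{eq:sde}. For each $\epsilon\in(0,1]$ there are probability measures $\mu^\epsilon_t$ and a function $v\ge0$ such that
\[
\W(\mu_t,\mu^\epsilon_t)\le C\epsilon,\qquad \W(\mu^\epsilon_s,\mu^\epsilon_t)\le\int_s^tv,\qquad \int_0^Tv^2\le C\log(e/\epsilon).
\]
If $X_0$ has a density bounded by $K$, one can take $\int_0^Tv^2\le C$.
\end{lemma}

\begin{proof}
Condition $X_0$ on a large ball and mollify its law at scale $\epsilon$. This gives a density $\rho_0\in C_c^\infty$ with $\rho_0\le C\epsilon^{-d}$, or $\rho_0\le2K$ in the second case. Cut off $A$ and $\Sigma$ at a large radius and mollify them in $(t,x)$. The Lipschitz constants stay below $CK$. For fine enough approximations, stability of~\eqref{eq:sde} shows that the new laws $\mu^\epsilon_t$ are within $C\epsilon$ of $\mu_t$. We keep the names $A,\Sigma$.

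The new equation generates a smooth flow of diffeomorphisms, equal to the identity outside a ball. So $\mu_t^\epsilon$ has a smooth density $\rho$, supported in a fixed ball. It solves $\partial_t\rho+\dv j=0$, where
\[
j=A\rho-\frac12\sum_k\big(\Sigma_kz_k+\rho\,\Sigma_k\dv\Sigma_k+\rho\,(\Sigma_k\cdot\nabla)\Sigma_k\big),\qquad z_k=\Sigma_k\cdot\nabla\rho .
\]
For $\delta>0$ put
\[
\Phi_\delta(r)=(r+\delta)\log(r+\delta)-\delta\log\delta,\qquad \Pi(r)=\int_0^r\frac{s\,ds}{s+\delta}\le r,\qquad I_\delta=\sum_k\int\frac{z_k^2}{\rho+\delta}.
\]
Every vector field $\sigma$ satisfies $\dv((\sigma\cdot\nabla)\sigma)=\tr((\nabla\sigma)^2)+\sigma\cdot\nabla\dv\sigma$. Using this identity and integrating by parts, we find
\begin{multline*}
\frac d{dt}\int\Phi_\delta(\rho)=-\frac12I_\delta-\int\Pi(\rho)\dv A-\sum_k\int\Pi'(\rho)\,z_k\dv\Sigma_k\\
+\frac12\sum_k\int\Pi(\rho)\big(\tr((\nabla\Sigma_k)^2)-(\dv\Sigma_k)^2\big).
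\end{multline*}
Only first derivatives of the coefficients remain. By the Cauchy-Schwarz inequality the right side is at most $-\frac12I_\delta+C\sqrt{I_\delta}+C\le-\frac14I_\delta+C$. Integrate in time and let $\delta\to0$. With $I=\sum_k\int_{\rho>0}z_k^2/\rho$, we get
\[
\frac14\int_0^TI\le C+\int\rho_0\log\rho_0-\int\rho_T\log\rho_T\le C+\log\|\rho_0\|_{L^\infty}.
\]
In the last step we used that a second moment bound gives a lower bound on $\int\rho_T\log\rho_T$. Finally, $z_k=0$ where $\rho=0$. The Cauchy-Schwarz inequality and linear growth give $\|j\|_{L^1}\le C(1+\sqrt I)$, and we take $v=\|j\|_{L^1}$.
\end{proof}

\section{Convergence results}\label{sec:conv}
We first isolate the contribution of the array. This step is the coupling argument of~\cite{Sz,T12}, carried out with the delays frozen. For $\Theta\in\{b,\beta\}$ let
\begin{gather*}
\Gamma^\Theta_{i\gamma}(s)=\int\bar\Theta_{p(i)\gamma}(\bar X^i_s,s-u)\,\nu_{i\gamma}(du),\\
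\Delta_i=\sum_\gamma\bigg[\int_0^T\|\Gamma^b_{i\gamma}(s)\|\,ds+\Big(\int_0^T\|\Gamma^\beta_{i\gamma}(s)\|^2ds\Big)^{1/2}\bigg].
\end{gather*}

\begin{lemma}\label{lem:coupling}
Under (H1)--(H2), $\err_i\le C\big(N_*^{-1/2}+\Delta_i+\av\Delta\big)$ for every $i$.
\end{lemma}

\begin{proof}
Let $y_i(t)=\|\sup_{s\le t}|X^i_s-\bar X^i_s|\|$, and omit the population indices of $\Theta$. At time $s$, the difference between an interaction term of~\eqref{eq:net} and the corresponding term of~\eqref{eq:mfe} is
\[
\frac1{N_\gamma}\sum_{p(j)=\gamma}\big[\Theta(X^i_s,X^j_{s-\tau_{ij}})-\Theta(\bar X^i_s,\bar X^j_{s-\tau_{ij}})\big]+\frac1{N_\gamma}\sum_{p(j)=\gamma}\xi_j+\Gamma^\Theta_{i\gamma}(s),
\]
where $\xi_j=\Theta(\bar X^i_s,\bar X^j_{s-\tau_{ij}})-\bar\Theta(\bar X^i_s,s-\tau_{ij})$. The first term has norm at most $K(y_i(s)+P\av{y(s)})$. The Lipschitz property and the moment bound give $\|\xi_j\|\le C$. Given $\bar X^i$, the $\xi_j$ with $j\ne i$ are independent and centered. So the second term has norm at most $CN_*^{-1/2}$.

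By the inequalities of Minkowski and Doob,
\[
y_i(t)\le C\big(\|y_i\|_{L^2(0,t)}+\|\av y\|_{L^2(0,t)}+N_*^{-1/2}+\Delta_i\big).
\]
Gronwall's lemma for $y_i^2$ removes the first term on the right. Average the resulting inequality over $i$ and apply Gronwall's lemma to $\av y^2$. This gives $\av{y(T)}\le C(N_*^{-1/2}+\av\Delta)$, which we substitute back.
\end{proof}

Define the deterministic function
\[
J_{i\gamma}(s)=\sup_{\phi\ 1\text{-Lipschitz}}\Big|\iint\phi\,dm^\gamma_{s-u}\,\nu_{i\gamma}(du)\Big| .
\]
Pairing $\Theta$ with unit vectors gives $|\Gamma^\Theta_{i\gamma}(s)|\le KJ_{i\gamma}(s)$. Therefore
\begin{equation}\label{eq:J}
\Delta_i\le C\sum_\gamma\|J_{i\gamma}\|_{L^2(0,T)},\qquad\text{and}\qquad \Delta_i\le C\sum_\gamma\|J_{i\gamma}\|_{L^1(0,T)}\quad\text{if }\beta\equiv0 .
\end{equation}

\subsection{The error for an arbitrary array of delays}

\begin{theorem}[Upper bounds]\label{thm:upper}
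The following hold for every array of delays and every neuron $i$.
\begin{enumerate}
\item[(i)] Under (H1)--(H5),
\[
\err_i\le C\big(N_*^{-1/2}+D_i+\av D\big).
\]
\item[(ii)] Under (H1)--(H3), for arbitrary laws $\eta_{\alpha\gamma}$,
\[
\err_i\le C\big(N_*^{-1/2}+\omega(w_i)+\av{\omega(w)}\big).
\]
\item[(iii)] Assume (H1)--(H3). Suppose either that (H4) holds and $\beta\equiv0$, or that each $\zeta^i_0$ has a density bounded by $K$. Then, for arbitrary laws $\eta_{\alpha\gamma}$,
\[
\err_i\le C\big(N_*^{-1/2}+w_i+\av w\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:coupling} and~\eqref{eq:J}, it suffices to estimate $J=J_{i\gamma}$. Write $\nu=\nu_{i\gamma}$, let $G$ be its distribution function, and let $w=w(\nu)$. We may assume $w>0$.

(i) Proposition~\ref{pro:structure} and~\eqref{eq:ibp} give
\[
J(s)\le C\|G\|_{L^1}+C\sum_{a\in S}\Psi(s-a).
\]
The function $\Psi$ vanishes at negative times. Lemma~\ref{lem:harm} yields $\|J\|_{L^2(0,T)}\le CD(\nu)$.

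(ii) Apply Lemma~\ref{lem:entropy} with coefficients $A_\gamma[m],\Sigma_\gamma[m]$, and set $v=K$ on $[-\tau,0)$. For a $1$-Lipschitz $\phi$ let $F(t)=\int\phi\,dm^\gamma_t$. Define $F^\epsilon=F$ on $[-\tau,0]$, and $F^\epsilon(t)=F(0)+\int\phi\,d(\mu^\epsilon_t-\mu^\epsilon_0)$ for $t\ge0$. Then $|F-F^\epsilon|\le C\epsilon$ and $|(F^\epsilon)'|\le v$. By~\eqref{eq:ibp}, $J\le C\epsilon+v*|G|$. Young's inequality gives
\begin{equation}\label{eq:young}
\|J\|_{L^2(0,T)}\le C\epsilon+w\,\|v\|_{L^2(-\tau,T)} .
\end{equation}
Taking $\epsilon=\min(w,1)$ we get $\|J\|_{L^2(0,T)}\le C\omega(w)$. Since $\omega$ is increasing, (ii) follows.

(iii) If $\beta\equiv0$, then (H5) is empty. Proposition~\ref{pro:structure} gives $J\le C\,V*|G|$, so $\|J\|_{L^1(0,T)}\le Cw$. If the initial densities are bounded, then $\|v\|_{L^2}\le C$ in~\eqref{eq:young}, and we let $\epsilon\to0$.
\end{proof}

The bound in (i) is attained for each array separately. Fix $d\ge2$, $T>\tau$ and $K\ge1+\tau$. Let $\mathcal M$ be the class of coefficients and histories that satisfy (H1)--(H4). Let $\mathcal M_0$ be the subclass with $\beta\equiv0$.

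\begin{theorem}[Exact order of the error]\label{thm:lower}
For all laws $\eta_{\alpha\gamma}$, every array and every neuron $i$,
\[
\sup_{\mathcal M}\err_i\ge c\big(N_*^{-1/2}+D_i\big),\qquad \sup_{\mathcal M_0}\err_i\ge c\big(N_*^{-1/2}+w_i\big).
\]
Models with bounded interactions suffice. Consequently, uniformly over all arrays,
\begin{align*}
\sup_{\mathcal M}\max_i\err_i&\asymp N_*^{-1/2}+\max_iD_i&&\text{if the laws $\eta_{\alpha\gamma}$ are tame},\\
\sup_{\mathcal M_0}\max_i\err_i&\asymp N_*^{-1/2}+\max_iw_i&&\text{for all laws $\eta_{\alpha\gamma}$}.
\end{align*}
\end{theorem}

\begin{proof}
Fix $\alpha=p(i)$ and $\gamma$. We use three models. In each, the first coordinate evolves on its own, in the same way in all populations. The second coordinate has zero history and integrates the input from population $\gamma$ to population $\alpha$. All coefficients and coordinates not mentioned are zero.

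\emph{Model A.} The first coordinate of each neuron is a fair random sign, constant in time. The second component of $b_{\alpha\gamma}(x,y)$ is $y_1$, truncated to $[-1,1]$. The second coordinate of $\bar X^i$ vanishes. That of $X^i_T$ is $T$ times an average of $N_\gamma$ independent signs. So $\err_i\ge TN_\gamma^{-1/2}$.

\emph{Model B.} The first coordinate equals $t$ on $[-\tau,T]$. The second component of $b_{\alpha\gamma}(x,y)$ is $\psi(x_1-y_1)$. Here $\psi$ is $1$-Lipschitz, constant on each side of $[0,\tau]$, and $\int\psi\,d\eta_{\alpha\gamma}=0$; in particular $|\psi|\le\tau$. The second coordinate of $\bar X^i$ vanishes, and that of $X^i_t$ is $t_+\int\psi\,d\nu_{i\gamma}$. By Kantorovich duality some $\psi$ gives $\err_i=T\,w(\nu_{i\gamma})$.

\emph{Model C.} The first coordinate is zero for $t\le0$ and a standard Brownian motion afterwards. The second row of $\beta_{\alpha\gamma}(x,y)$ has the single nonzero entry $\min(|y_1|,1)$. Let $F(t)$ be the mean of this entry under $m^\gamma_t$. Then $F=0$ for $t\le0$, and the heat equation gives
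\[
F'(t)=(2\pi t)^{-1/2}\big(1-e^{-1/(2t)}\big),\qquad t>0 .
\]
Let $G$ be the distribution function of $\nu_{i\gamma}$. The It\^o isometry, Jensen's inequality and~\eqref{eq:ibp} give $\err_i\ge\|F'*G\|_{L^2(0,T)}$.

Put $q(t)=(2\pi t)^{-1/2}e^{-t}\one_{t>0}$, so that $|\hat q(\xi)|^2=\frac12(1+\xi^2)^{-1/2}$. The function $F'-q$ is bounded, and
\[
\|q*G\|_{L^2(T,\infty)}\le\|q\|_{L^2(T-\tau,\infty)}\|G\|_{L^1}.
\]
Hence
\[
(4\pi)^{-1/2}\|G\|_{H^{-1/2}}=\|q*G\|_{L^2(\R)}\le\err_i+Cw(\nu_{i\gamma}).
\]

Models A and B, for all $\gamma$, give the lower bound for $\mathcal M_0$. Together with Model C they give the lower bound for $\mathcal M$. The upper bounds are parts (i) and (iii) of Theorem~\ref{thm:upper}.
\end{proof}

In Models A and B the second coordinate of the limit is zero. The lower bound $N_*^{-1/2}+w_i$ therefore holds for every coupling of $X^i$ and $\bar X^i$. The Sobolev term is established for the coupling by common noise, which is the one used in~\cite{T12}.

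\subsection{A criterion for propagation of chaos}
Consider a sequence of networks with $N_*\to\infty$. The arrays for different sizes may be unrelated.

\begin{theorem}\label{thm:iff}
For a fixed neuron $i$ in a fixed population, the following are equivalent.
\begin{enumerate}
\item[(a)] $w_i+\av w\to0$.
\item[(b)] $\err_i\to0$ for every model satisfying (H1)--(H2) and every $T$.
\item[(c)] $X^{i,N}_T$ converges in law to $m^{p(i)}_T$ for every such model and every $T$.
\end{enumerate}
If (a) holds for distinct neurons $i_1,\dots,i_k$, the joint law of their trajectories converges to the product of the limit laws.
\end{theorem}

\begin{proof}
Assume (a). The map $t\mapsto m^\gamma_t$ is continuous on $[-\tau,T]$ for $\W$. So for each $\epsilon>0$ there is $C_\epsilon$ with $\W(m^\gamma_s,m^\gamma_t)\le\epsilon+C_\epsilon|t-s|$. An optimal coupling of the histogram with $\eta_{p(j)\gamma}$ gives $J_{j\gamma}\le\epsilon+C_\epsilon w_j$ for every $j$. Lemma~\ref{lem:coupling} and~\eqref{eq:J} give (b). Clearly (b) implies (c). Since the $\bar X^j$ are independent, (b) also implies the last assertion.

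Assume (c). Fix $\alpha,\gamma$ and take Model B with any admissible $\psi$. Add a third coordinate with zero history, and let the third component of $b_{p(i)\alpha}(x,y)$ be $\min(|y_2|,1)$. The second and third coordinates of the limit vanish. For $p(j)=\alpha$, the second coordinate of $X^j_t$ is $t_+z_j$, where $z_j=\int\psi\,d\nu_{j\gamma}$. At time $T=\tau+2$, the third coordinate of $X^i$ is therefore at least
\[
\frac1{N_\alpha}\sum_{p(j)=\alpha}\min(|z_j|,1).
\]
The model is deterministic and $|z_j|\le\tau$. So (c) forces $N_\alpha^{-1}\sum_{p(j)=\alpha}|z_j|\to0$. For $\alpha=p(i)$ it also forces $z_i\to0$.

The admissible functions $\psi$ form a compact set for the uniform norm. If $\mathcal N$ is a finite $\epsilon$-net of this set, then
\[
w(\nu_{j\gamma})\le2\epsilon+\sum_{\psi\in\mathcal N}\Big|\int\psi\,d\nu_{j\gamma}\Big| .
\]
This gives (a).
\end{proof}

\subsection{Quenched convergence for random delays}
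Now let the delays be random and independent of the histories and the noise. Let $\E$ denote expectation over the delays. The first assertion below is the estimate of~\cite[Theorem 2]{T12}, without boundedness of the interactions. Almost sure convergence is also stated there. It does not follow from that estimate alone, because $1/N$ is not summable.

\begin{theorem}\label{thm:random}
Assume (H1)--(H2). Suppose that for each $i$ the delays $(\tau_{ij})_{j\ne i}$ are pairwise independent, with laws $\eta_{p(i)p(j)}$. Then $\max_i\E[\err_i^2]\le C/N_*$.

Suppose also that the network of size $N$ consists of the first $N$ neurons of one infinite network, and that $\liminf N_*/N>0$. Then for each $i$, as $l\to\infty$,
\[
\E\,\Exp\Big[\sup_{N\ge l^2}\,\sup_{t\le T}|X^{i,N}_t-\bar X^i_t|^2\Big]=O(1/l).
\]
In particular, for almost every array, $X^{i,N}\to\bar X^i$ uniformly on $[-\tau,T]$, both almost surely and in mean square.
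\end{theorem}

\begin{proof}
The variable $\Gamma^\Theta_{i\gamma}(s)$ is the average over $p(j)=\gamma$ of
\[
\bar\Theta(\bar X^i_s,s-\tau_{ij})-\int\bar\Theta(\bar X^i_s,s-u)\,\eta_{p(i)\gamma}(du).
\]
These terms are bounded by a constant. Those with $j\ne i$ are centered and uncorrelated under $\E$. Hence $\E[\Delta_i^2]\le C/N_*$, and Lemma~\ref{lem:coupling} gives the first assertion.

For the second we use Rajchman's subsequence argument. Since $\Delta_j\le C$, Lemma~\ref{lem:coupling} bounds the second moments of the network uniformly in $N$ and in the array. In the network of size $N+1$, leaving the last neuron out of an interaction average changes that average by $O(1/N)$ in $L^2$. Gronwall's lemma then gives, uniformly in the array,
\[
\max_{j\le N}\Big\|\sup_{t\le T}|X^{j,N+1}_t-X^{j,N}_t|\Big\|=O(1/N).
\]
Combine the first assertion at size $k^2$ with at most $2k$ of these increments. We obtain
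\[
\E\,\Exp\Big[\max_{k^2\le N<(k+1)^2}\,\sup_{t\le T}|X^{i,N}_t-\bar X^i_t|^2\Big]=O(k^{-2}),
\]
and we sum over $k\ge l$. The supremum over $N\ge l^2$ decreases with $l$, and so does its expectation over the noise. Both therefore tend to zero almost surely.
\end{proof}

\section{Examples of delay distributions}\label{sec:ex}
We take $P=1$ and return to the three types of delays considered in~\cite{T12}. The worst-case error means $\sup_{\mathcal M}\max_i\err_i$.

\subsection{Nearly constant delays}
Let $\eta=\delta_a$ with $0<a<\tau$, and let $h>0$ be small. If all delays equal $a+h$, then $G=-\one_{[a,a+h)}$. So $w_i=h$ and $D_i\asymp\omega(h)$, and the worst-case error is of order
\[
N^{-1/2}+h\sqrt{\log(1/h)} .
\]
Thus the modulus $\omega$ in Theorem~\ref{thm:upper}(ii) cannot be improved.

Suppose instead that half of each row equals $a-h$ and half equals $a+h$. Again $w_i=h$. Now $|\hat G(\xi)|\le\min(h^2|\xi|,2/|\xi|)$, so $D_i\asymp h$ and the worst-case error is of order $N^{-1/2}+h$. Hence the Wasserstein distance alone does not determine the error.

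The second array also shows that (H4) cannot be dropped from Theorem~\ref{thm:upper}(i). In Model C, replace $\min(|y_1|,1)$ by $|y_1|$. Let the noise of the first coordinate act only on the intervals $[2kh,(2k+1)h)$, $k\ge0$. Then $F=\sqrt{2\vartheta/\pi}$, where $\vartheta(t)$ is the total active time up to $t$. For $t=(2k+1)h+\theta$ with $0\le\theta\le h/4$,
\[
\vartheta(t)=(k+1)h,\qquad \vartheta(t+h)-\vartheta(t)=\theta,\qquad \vartheta(t)-\vartheta(t-h)=h-\theta .
\]
By concavity, $F(t+h)+F(t-h)-2F(t)\le-c\sqrt{h/(k+1)}$. Squaring and integrating over such $t\le T-a$ gives $\err_i^2\ge ch^2\log(1/h)$, although $D_i\asymp h$.

\subsection{Uniformly distributed delays}
Let $\eta$ be uniform on an interval. Suppose that each row lists the $N$ quantiles of $\eta$ in any order, rounded to a grid of mesh $h$ as in a simulation. Then $\|G\|_{L^\infty}=O(1/N+h)$. By~\eqref{eq:compare}, the worst-case error is $O(N^{-1/2}+h)$. Comparing trajectories directly gives only $\sqrt h$ in place of $h$.

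Suppose next that the delays have law $\eta$ and are arbitrarily dependent. Then~\eqref{eq:compare} gives
\[
\E[D_i^2]\le\frac C{N^2}\sum_{j,k}\int\mathrm{Cov}\big(\one_{\tau_{ij}\le u},\one_{\tau_{ik}\le u}\big)\,du .
\]
For models in $\mathcal M$, the mean square rate $1/N$ therefore persists whenever the double sum is $O(N)$ uniformly in $i$.

Finally, let all entries be independent with law $\eta$. The Dvoretzky-Kiefer-Wolfowitz inequality bounds the probability of $\|G\|_{L^\infty}>x$ by $2e^{-2Nx^2}$ in each row. So $\max_iD_i=O(\sqrt{\log N/N})$ almost surely. Conversely, $w_i$ is at least the deviation of the mean of row $i$ from the mean of $\eta$. By Cram\'er's moderate deviation theorem, for small $c$ and large $N$ this deviation exceeds $c\sqrt{\log N/N}$ with probability at least $N^{-1/2}$. The rows are independent, so the Borel-Cantelli lemma applies. The quenched worst-case error is thus almost surely of exact order $\sqrt{\log N/N}$.

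\subsection{Neurons in an interval}
Let the positions $r_i$ be independent and uniform on $[0,1]$, and let $\tau_{ij}=|r_i-r_j|$. Let $\eta$ be the averaged delay law, which has density $2(1-u)$ and mean $1/3$. Almost surely,
\[
z_i:=\frac1N\sum_j\tau_{ij}-\frac13\ \longrightarrow\ r_i^2-r_i+\frac16\ne0 .
\]
So condition (a) of Theorem~\ref{thm:iff} fails. Theorem 3 of~\cite{T12} states that convergence to~\eqref{eq:mfe} is restored by averaging over the position of the neuron. This is not true in general.

Take $d=3$, $T=1$, $g=\beta=0$ and the history $(t,0,0)$. Set
\[
f(x)=\big(1,\ \tfrac13-x_1,\ |x_2|\big),\qquad b(x,y)=\big(0,\ \max(-1,\min(y_1,1)),\ 0\big).
\]
These coefficients satisfy the assumptions of~\cite{T12}. The interaction depends only on the presynaptic state, as required in the averaged statement of~\cite{QT}. For $t\in[0,1]$,
\[
\bar X^i_t=(t,0,0),\qquad X^i_t=\big(t,\,-z_it,\,|z_i|t^2/2\big).
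\]
The average over the positions of the third coordinate of $X^i_1$ tends to $\frac12\int_0^1|r^2-r+\frac16|\,dr>0$. For such networks the position has to be kept as a variable of the limit equation, as in~\cite{MSSZ}.

\section{Conclusion}
Convergence to the delayed McKean-Vlasov equation is decided by the histograms of the rows of the delay array. Independence of the delays matters only as one way of making these histograms accurate. For every array, the worst-case error has order $N_*^{-1/2}$ plus an explicit distance. That distance is the Wasserstein distance for deterministic synapses, and it contains an additional $H^{-3/2}$ term for stochastic synapses.

We have not determined whether the upper bound of Theorem~\ref{thm:upper}(i) holds without (H5), for instance for a limit law with infinitely many atoms. For such laws, Theorem~\ref{thm:lower} and Theorem~\ref{thm:upper}(ii) place the contribution of the delays between $\max_iD_i$ and $\omega(\max_iw_i)$. These differ by at most the square root of a logarithm.

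\end{document}
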